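# Identification of Feedback Systems and Hidden Factors from Independent Changes in Causal Mechanisms

Claude

*Autonomous unpublished manuscript*

## Abstract

Means and covariances determine a linear model with feedback or hidden factors only up to a rotation. Data from several environments can remove this ambiguity, but existing results need some parameters to stay fixed, or restrict the graph. We show that every parameter may change, provided that the mechanisms change independently. The key is a unique factorization theorem: the law of a sum $\sum_i\theta_i\theta_i^\top$ of independent terms determines, up to sign and order, the law of every $\theta_i$ that spans at least three dimensions. It holds for any number of terms whenever $\mathbb E\exp|\theta_i|^p<\infty$ for some $p>2$, and both the three and the two are sharp. Without tail conditions, identification holds on an open dense set of laws. It follows that an arbitrary directed graph is identified up to reversal of cycles, with no faithfulness or genericity assumption. It also follows that any number of hidden factors can be identified from three observations per environment.

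## 1. Introduction

Prices and quantities in a market, or protein levels in a cell, determine one another at equilibrium. Learning the equations of such a system is an old identification problem. If the equations are linear with Gaussian noise, any rotation of the standardized equations fits the data equally well.

A successful remedy is to compare several *environments*. If noise variances change while coefficients stay the same, the rotation is pinned down (Rigobon, 2003; Rothenhäusler et al., 2015). Coefficients, however, often differ between markets, subjects or regimes. Existing results for that case impose other restrictions, such as zeros or the stability of selected parameters (Bacchiocchi & Kitagawa, 2024).

The principle of independent causal mechanisms offers an alternative: every equation may change, but changes in one equation carry no information about changes in another. This principle has been used to orient acyclic graphs, usually by *assuming* that the mechanisms of a wrong model are dependent. That assumption can fail (Geiger & Heckerman, 2002), and with feedback there are no conditional distributions that represent the mechanisms. To our knowledge the following question has been open: *does independent change alone identify a linear system in which nothing stays fixed and the graph is arbitrary?*

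**Contributions.** We answer the question affirmatively and determine how far the tail and dimension conditions can be weakened. We prove that sums of independent light-tailed rank-one matrices factor uniquely, apart from constants and ambiguities inside a fixed line or plane (Theorem 4.1). We deduce that feedback graphs are identified up to cycle reversal, against every competing model with independent mechanisms (Theorem 4.4). We then remove the tail condition for generic laws (Theorem 4.5), bound the number of observations needed per environment, and give a consistent estimator.

**Example 1.** Price and quantity are recorded in many markets. Each market has its own supply curve and demand curve, with slope, intercept and noise variance drawn from unknown laws. If the two curves vary independently, we identify both laws without an instrument.

**Example 2.** A test battery is given in many populations. Each hidden ability has population-specific loadings, drawn independently of those of the other abilities. We identify the law of each loading vector that varies in at least three dimensions, even if there are more abilities than tests.

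## 2. Related Works

In one environment, cyclic Gaussian models are identified only up to distribution equivalence (Ghassami et al., 2020). With non-Gaussian noise, Lacerda et al. (2008) narrow this to cycle reversal. We reach their equivalence class using only means and covariances.

Identification through heteroskedasticity keeps the coefficient matrix constant (Sentana & Fiorentini, 2001; Rigobon, 2003; Lewis, 2021). So does backShift (Rothenhäusler et al., 2015), which also tolerates hidden confounding, and from which we take the cycle-product condition. Bacchiocchi & Fanelli (2015) and Bacchiocchi & Kitagawa (2024) let coefficients change and obtain local identification from equality restrictions. Zhou et al. (2022) allow feedback with coefficients that vary smoothly with an observed covariate, while the noise covariance is fixed.

Closest to our work are Ghassami et al. (2018), Huang et al. (2020) and Guo et al. (2023), who use independent changes to learn acyclic graphs under faithfulness-type conditions. Huang et al. (2019) avoid faithfulness in an acyclic time-series model with autoregressive coefficients. Their proof needs constant noise variances, and they leave changing variances unresolved. We allow both changing variances and cycles, in a setting with repeated observations per environment.

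Finally, our proof studies decompositions of a law through the zeros of its transform, an approach that goes back to Cramér (1936); see Linnik & Ostrovskii (1977). We also use the classical fact that a hypersurface with degenerate normals is ruled (Griffiths & Harris, 1979). A rank condition analogous to ours appears in the study of theta constants (Grushevsky & Salvati Manni, 2008).

## 3. Setup

### 3.1 Notation & data structure

In each environment $s=1,\dots,K$ we observe i.i.d. copies of $X\in\mathbb R^n$, with mean $\mu$ and covariance $\Sigma$. These and all parameters below depend on $s$, which we suppress. The noise $\varepsilon$ has mean zero and identity covariance.

In the *feedback model*,

$$X_i=c_i+\sum_{j\ne i}b_{ij}X_j+\sigma_i\varepsilon_i,\qquad i=1,\dots,n, \tag{1}$$

where $\sigma_i>0$ and $I-B$ is invertible for $B=(b_{ij})$. The graph $G$ has an edge $j\to i$ if $b_{ij}\neq0$ with positive probability across environments. With $b_i$ the $i$th row of $B$, the $i$th *mechanism* is

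$$\theta_i=\sigma_i^{-1}(-c_i,\ e_i-b_i)\in\mathbb R^{1+n}.$$

We index its coordinates by $0,\dots,n$. The mechanisms are linearly independent, and

$$\sum_i\big(\theta_i^\top(1,x)\big)^2=(x-\mu)^\top\Sigma^{-1}(x-\mu)\quad\text{for all }x.$$

Hence $(\mu,\Sigma)$ determines $S=\sum_i\theta_i\theta_i^\top$.

In the *factor model*,

$$X=\sum_{i=1}^k\theta_i\varepsilon_i, \tag{2}$$

where the mechanisms $\theta_i\in\mathbb R^n$ are loading vectors and $k$ is unknown and unrestricted. Here $S=\sum_i\theta_i\theta_i^\top=\Sigma$.

The *span* of a random vector is the smallest subspace containing it almost surely, and its *dimension* is that of its span. Let $V_i$ be the span of $\theta_i$. We write $\theta\simeq\theta'$ if $\theta\theta^\top$ and $\theta'\theta'^\top$ have the same law, that is, if the laws agree up to sign.

### 3.2 Assumptions on the mechanisms

**Assumption 3.1 (Independence).** Environments are i.i.d., and the mechanisms of an environment are mutually independent.

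Parameters within one mechanism may be dependent.

**Assumption 3.2 (Light tails).** For some $p>2$, every mechanism satisfies $\mathbb E\exp|\theta_i|^p<\infty$.

In (1), this holds if the parameters are bounded and the $\sigma_i$ are bounded away from zero.

**Assumption 3.3 (Variation).** If $\dim V_i\le2$, then no nonzero quadratic form on $V_i$ is almost surely constant at $\theta_i$.

In (1), this holds if $\sigma_i$ and the non-constant entries of $(c_i,b_i)$ have a joint density. Nothing is required of mechanisms of dimension three or more.

## 4. An identification strategy

### 4.1 Independent mechanisms factor uniquely

Both models lead to the same problem, which is to recover independent vectors from the law of $S$. Our main result solves it (see Appendix A.4 for the proof).

**Theorem 4.1.** *Let $\theta_1,\dots,\theta_k$ be independent light-tailed vectors in $\mathbb R^d$. Let $\theta'_1,\dots,\theta'_l$ be any independent vectors with*

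$$\sum_i\theta_i\theta_i^\top\overset{d}{=}\sum_j\theta_j'\theta_j'^\top. \tag{3}$$

*For a subspace $V$, let $S_V$ and $S'_V$ be the sums of the terms on each side whose vectors have span $V$.*

*(a) There is a bijection $\pi$ between the vectors of dimension at least three on the two sides, with $\theta'_{\pi(i)}\simeq\theta_i$.*

*(b) If $\dim V\in\{1,2\}$, then $S_V\overset{d}{=}S'_V+M_V$, where $M_V=\mathbb ES_V-\mathbb ES'_V$. These matrices $M_V$ sum to zero.*

Part (a) settles Example 2. Part (b) shows that the direction of a heteroskedastic shock with fixed loadings is also identified, however the other loadings vary.

The proof uses the transform

$$\psi_\theta(A)=\mathbb E\exp(\theta^\top A\theta),\qquad A\text{ complex symmetric}.$$

It is holomorphic on the tube $\mathcal T=\{A:\operatorname{Re}A\text{ is negative definite}\}$, and entire if $\theta$ is light-tailed. Its gradient is the matrix $\nabla\psi_\theta=\mathbb E[\theta\theta^\top e^{\theta^\top A\theta}]$. We call $A$ a *regular zero* if $\psi_\theta(A)=0$ and $\nabla\psi_\theta(A)$ has rank at least three.

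Equation (3) says that two products of transforms agree. One regular zero is enough to isolate a factor (see Appendix A.2).

**Lemma 4.2.** *Suppose (3) holds with independent terms on each side. Let $\Omega=\mathcal T$, or let $\Omega$ be the whole space if all vectors are light-tailed. If $\psi_{\theta_1}$ has a regular zero in $\Omega$, then $\theta_1\simeq\theta'_j$ for some $j$.*

The harder step is to show that such a zero always exists (see Appendix A.3).

**Lemma 4.3.** *The transform of every light-tailed vector of dimension at least three has a regular zero.*

### 4.2 Feedback graphs are identified up to cycle reversal

To *reverse* a directed cycle is to solve the equation of each variable on it for that variable's predecessor on the cycle. When the coefficients on the cycle are almost surely nonzero, this only relabels the mechanisms, so it cannot be detected.

We call two mechanisms *twins* if they span the same plane. Twins can occur only on a cycle of length two. We call a model *damped* if the product of the coefficients around each directed cycle has absolute value below one almost surely. The next theorem is proved in Appendix A.5.

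**Theorem 4.4.** *Let a feedback model satisfy Assumptions 3.1–3.3. Let a second feedback model satisfy Assumption 3.1 and give the same law of $(\mu,\Sigma)$. Then there is a permutation $\pi$ such that $V'_{\pi(i)}=V_i$ for all $i$, and $\theta'_{\pi(i)}\simeq\theta_i$ unless $\theta_i$ has a twin. Moreover:*

*(a) $G'$ is obtained from $G$ by reversing a possibly empty set of vertex-disjoint cycles.*

*(b) If $G$ is acyclic, then $G'=G$ and $(c,B,\sigma)$ has the same law in both models.*

*(c) The conclusion of (b) also holds if there are no twins and both models are damped.*

The graph need not be sparse, and its cycles may overlap. In Example 1, both mechanisms have dimension three as soon as neither curve has its slope and intercept confined to a line.

### 4.3 Heavy tails and small environments

Light tails serve only to produce zeros. Most laws have a regular zero even in $\mathcal T$ (see Appendix A.6).

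**Theorem 4.5.** *Let $\dim V\ge3$. Among all laws on $V$, with the weak topology, those whose transform has a regular zero in $\mathcal T$ form an open dense set. If $\theta_1$ has such a law, then (3), with independent terms on each side, implies $\theta_1\simeq\theta_j'$ for some $j$. No moment condition is needed on any vector.*

If all $n$ mechanisms in (1) have such laws, we can cancel them one at a time. Theorem 4.4 then holds without Assumptions 3.2 and 3.3.

So far we have treated the law of $(\mu,\Sigma)$ as known. With Gaussian noise, a few observations per environment suffice (see Appendix A.7).

**Proposition 4.6.** *Let the noise be Gaussian and independent of the mechanisms.*

*(a) The joint law of $n+1$ observations from one environment determines the law of $(\mu,\Sigma)$.*

*(b) Suppose two factor models satisfy Assumption 3.1, and the first satisfies Assumption 3.2. If they give the same joint law to three observations from one environment, then the conclusion of Theorem 4.1(a) holds.*

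## 5. Algorithm

Identification leads to a two-stage estimator for (1) when a bound $|\theta_i|\le L$ is known. First, compute an estimate $\widehat S_s$ from the sample mean and covariance of each environment. Second, choose symmetric laws $\widehat\nu_1,\dots,\widehat\nu_n$ on the ball of radius $L$ so that the implied law of $S$ is closest to the empirical law of $\widehat S_1,\dots,\widehat S_K$. Distances are measured in the bounded-Lipschitz metric $d_{BL}$.

Let $\nu_i$ be the law of $\theta_i$ multiplied by an independent random sign. The estimator is consistent (see Appendix A.7).

**Proposition 5.1.** *Suppose Assumptions 3.1 and 3.3 hold, $|\theta_i|\le L$, and there are no twins. If $K\to\infty$ and $K^{-1}\sum_s\min(1,\|\widehat S_s-S_s\|)\to0$ in probability, then $\min_\pi\max_i d_{BL}(\widehat\nu_{\pi(i)},\nu_i)\to0$ in probability.*

## 6. Counterexamples

### 6.1 Can the tails be Gaussian?

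Theorems 4.1 and 4.4 fail for $p=2$. Let $n\ge3$, set the intercepts to zero, and let the other coordinates of the $\theta_i$ be i.i.d. $N(0,1/4)$, with signs chosen so that $\theta_{ii}>0$. Then $\mathbb E\exp|\theta_i|^2<\infty$, and $G$ has all $n(n-1)$ edges.

The nonzero block of $S$ is Wishart. By the decomposition of Bartlett (1933), it is also a sum of $n$ independent terms $t_it_i^\top$, where $t_i$ is supported on coordinates $i,\dots,n$. An acyclic model therefore fits equally well. This is the Wishart exception studied by Geiger & Heckerman (2002).

### 6.2 Are two dimensions enough?

Theorem 4.1(a) fails in the plane. For independent random signs $\xi,\zeta$, the pairs

$$(1,\ \xi),\ \ (\sqrt8,\ 2\zeta/\sqrt8)\qquad\text{and}\qquad(\sqrt6,\ \xi/\sqrt6),\ \ (\sqrt3,\ 2\zeta/\sqrt3)$$

consist of four different laws, each of dimension two. Both pairs give $S_{11}=9$, $S_{12}=\xi+2\zeta$ and $S_{22}=3/2$.

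## 7. Discussion

Our results identify the laws of the mechanisms across environments. In a cyclic model they need not determine the parameter values of one particular environment. We also treat feedback and hidden factors separately, and do not cover a model with both.

Two mathematical questions remain open. We do not classify the exceptional laws outside Assumption 3.2 and Theorem 4.5. We also do not know whether twins satisfying Assumption 3.3 are individually identified, although their graph is identified up to cycle reversal. Finally, Proposition 5.1 gives no convergence rate, and its optimization problem is not convex.

## 8. Conclusion

Invariance is not needed to resolve the rotation ambiguity of linear models. Independent, light-tailed changes in the mechanisms identify feedback graphs up to cycle reversal, and identify the laws of arbitrarily many hidden factors.

## Impact Statement

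This work is theoretical. Any application rests on the independence of the mechanisms, which should be justified from knowledge of the system.

## A. Proofs

### A.1 Notation and auxiliary results

All pairings are complex bilinear. For symmetric matrices, put $\langle A,B\rangle=\operatorname{tr}AB$, and define $\nabla f$ by $\partial_Bf=\langle B,\nabla f\rangle$. For $u,v\in\mathbb C^d$, put $u\circ v=(uv^\top+vu^\top)/2$ and $\partial_{uv}=\partial_{u\circ v}$.

Applying $\partial_{uv}$ to a transform inserts the factor $(u^\top\theta)(v^\top\theta)$ in the expectation. Every transform therefore solves

$$\partial_{uv}\partial_{wz}f=\partial_{uw}\partial_{vz}f\qquad\text{for all }u,v,w,z. \tag{H}$$

Linear combinations and derivatives of solutions are solutions, and (H) is preserved by changes of basis in $\mathbb C^d$.

**Lemma A.1.** *Let $f=\rho^mg$ solve (H), with $\rho,g$ holomorphic and $m\ge2$. At any point where $\rho=0$, $g\ne0$ and $\nabla\rho\ne0$, the matrix $\nabla\rho$ has rank one.*

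*Proof.* Substitute $f$ into (H), divide by $\rho^{m-2}$, and evaluate at the point. This gives

$$m(m-1)\,g\,(\partial_{uv}\rho\,\partial_{wz}\rho-\partial_{uw}\rho\,\partial_{vz}\rho)=0.$$

So all $2\times2$ minors of $\nabla\rho$ vanish. ∎

**Lemma A.2.** *Let $\theta$ be light-tailed, $x\in\mathbb C^d\setminus\{0\}$ and $\kappa\in\mathbb C$. If $\psi_\theta$ vanishes on $\{A:x^\top Ax=\kappa\}$, then $x$ is a multiple of a real vector $v$, and $\theta\in\mathbb Rv$ almost surely.*

*Proof.* If $\operatorname{Re}x$ and $\operatorname{Im}x$ are linearly independent, the hyperplane contains a real matrix. This is impossible because $\psi_\theta$ is positive on real matrices. After rescaling and a real change of basis, we may therefore take $x=e_1$.

Write $\theta=(\alpha,\beta)$ with $\alpha$ scalar. Consider the image of the complex measure $e^{\kappa\alpha^2}d\mathbb P$ under $\Phi=(\alpha\beta,\beta\beta^\top)$. Its Fourier transform consists of values $\psi_\theta(A)$ with $A_{11}=\kappa$, so this image is zero.

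On $\{\beta\ne0\}$, the variable $\alpha^2=|\alpha\beta|^2/|\beta|^2$ is a function of $\Phi$. Integrating the bounded function $e^{-\kappa\alpha^2}\mathbf 1\{\beta\ne0,\ \alpha^2\le t\}$ of $\Phi$ gives $\mathbb P(\beta\neq0,\ \alpha^2\le t)=0$ for every $t$. ∎

Write $C_\theta=\nabla\psi_\theta/\psi_\theta$. For real $A$, this is the second-moment matrix of $\theta$ under the law tilted by $e^{\theta^\top A\theta}$.

**Lemma A.3.** *Let $g$ be a polynomial expression in the entries of $C_\theta$, for finitely many light-tailed vectors $\theta$. If $g$ is entire, then $g$ is a polynomial in $A$.*

*Proof.* Let $m(R,f)$ be the mean of $\log^+|f|$ over the sphere of radius $R$. We use the lemma of the logarithmic derivative (Vitter, 1977): for nonconstant entire $f$ on $\mathbb C^N$ and any first-order partial derivative $\partial$,

$$m(R,\partial f/f)=O\big(\log R+\log^+m(R,f)\big)$$

as $R\to\infty$ outside a set of finite measure.

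By Young's inequality, $\log|\psi_\theta(A)|\le O(1+\|A\|^{p/(p-2)})$. Hence $m(R,g)=O(\log R)$ along a sequence $R\to\infty$. Since $\log^+|g|$ is subharmonic, its maximum on the ball of radius $R/2$ is at most a constant times $m(R,g)$. Cauchy's estimates now show that $g$ is a polynomial. ∎

### A.2 Proof of Lemma 4.2

Put $\psi=\psi_{\theta_1}$. Near the regular zero, $\mathcal Z=\{\psi=0\}$ is a connected complex hypersurface on which $P=\nabla\psi$ has rank at least three. The product $\prod_j\psi_{\theta'_j}$ vanishes on $\mathcal Z$, so one factor $\varphi=\psi_{\theta'_j}$ vanishes on all of $\mathcal Z$. Locally, then, $\varphi=g\psi$ with $g$ holomorphic.

Let $Q=\nabla g$. Both $\psi$ and $g\psi$ solve (H), so on $\mathcal Z$ we have

$$P(u,v)Q(w,z)+P(w,z)Q(u,v)-P(u,w)Q(v,z)-P(v,z)Q(u,w)=0.$$

At a given point of $\mathcal Z$, choose a basis in which $P$ is diagonal with $P_{11}=P_{22}=P_{33}=1$. Take $u=v=e_a$ with $a\le3$, and $w=e_q$, $z=e_r$ with $q,r\ne a$. Then

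$$Q_{qr}+P_{qr}Q_{aa}=0.$$

In particular $Q_{aa}+Q_{qq}=0$ for distinct $a,q\le3$, which forces $Q_{11}=Q_{22}=Q_{33}=0$. For any $q,r$ we can pick $a\le3$ different from both, so $Q=0$.

Thus $g$ equals a constant $\lambda$ on $\mathcal Z$, and the solution $\varphi-\lambda\psi=(g-\lambda)\psi$ vanishes there to order at least two. If it were not identically zero, Lemma A.1 with $\rho=\psi$ would give $\operatorname{rank}P=1$ at a generic point of $\mathcal Z$. Hence $\varphi=\lambda\psi$ on the connected set $\Omega$. Letting $A\to0$ gives $\lambda=1$. Uniqueness of Laplace transforms gives $\theta_1\simeq\theta'_j$. ∎

### A.3 Proof of Lemma 4.3

We first describe the zeros that are not regular.

**Lemma A.4.** *Let $d=3$ and let $f$ be an entire solution of (H). Let $\mathcal Z$ be a small connected piece of $\{f=0\}$ on which $\nabla f$ has constant rank $r\in\{1,2\}$.*

*(a) If $r=1$, then $\mathcal Z$ lies in a hyperplane $\{x^\top Ax=\kappa\}$.*

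*(b) If $r=2$, then $\det\nabla f$ vanishes to order at least three along $\mathcal Z$.*

*Proof.* Let $P$, $T$ and $U$ be the first three derivatives of $f$, viewed as forms in two, four and six vectors. For instance, $T(u,v,w,z)=\partial_{uv}\partial_{wz}f$. By (H), these forms are fully symmetric. We write $T(B,\cdot,\cdot)=\partial_BP$.

A matrix $B$ is tangent to $\mathcal Z$ if and only if $\langle B,P\rangle=0$. Let $D_B$ denote differentiation along $\mathcal Z$, and put $D_{uv}=D_{u\circ v}$.

Fix a point of $\mathcal Z$, a nonzero vector $y_0\in\ker P$ at that point, and a complement $H$ of that kernel. For nearby $A\in\mathcal Z$, let $y(A)$ be the unique vector of $\ker P(A)$ in $y_0+H$. Derivatives of $y$ lie in $H$, so a derivative of $y$ that lies in $\ker P$ is zero.

*Step 1: $T(y,y,\cdot,\cdot)=0$ on $\mathcal Z$.* Differentiating $P(y,\cdot)=0$ gives

$$T(B,y,\cdot)+P(D_By,\cdot)=0\qquad\text{for tangent }B. \tag{4}$$

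Evaluating at $y$ shows that $T(B,y,y)=0$ for all tangent $B$. Therefore $T(y,y,\cdot,\cdot)=\gamma P$ for a scalar function $\gamma$ on $\mathcal Z$.

For every $z$, the matrix $y\circ z$ is tangent. With this choice of $B$, (4) becomes

$$D_{yz}y+\gamma z\in\ker P. \tag{5}$$

Next, differentiate the identity $T(y,y,y,v)=0$ along $y\circ z$. By (5),

$$U(y,y,y,y,z,v)=-3T(D_{yz}y,y,y,v)=3\gamma^2P(z,v).$$

Taking $z=y$ in (5) gives $D_{yy}y=0$. So $y$ is constant along the flow of the vector field $y\circ y$, and the trajectories are straight lines $A+tyy^\top$.

Let $h(t)$ be an entry of $\nabla f(A+tyy^\top)$ with $h(0)\ne0$. For small $t$ we have $h'=\gamma h$ and $h''=3\gamma^2h$. Thus $hh''=3h'^2$, which means $(h^{-2})''=0$. It follows that $h(t)^2(\alpha+\beta t)=1$ for some constants $\alpha,\beta$. Since $h$ is entire, $\beta=0$. Hence $h$ is constant and $\gamma=0$.

*Step 2: proof of (a).* By Step 1 and polarization, $T(y,y',\cdot,\cdot)=0$ for all $y,y'\in\ker P$. When $r=1$, the matrices $y'\circ z$ with $y'\in\ker P$ span the tangent space. So (4) gives $D_By=0$ for every tangent $B$.

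Thus $\ker P$ is constant, and $P$ is everywhere a multiple of one matrix $xx^\top$. The function $x^\top Ax$ is then constant on $\mathcal Z$.

*Step 3: if $r=2$, the differential of $y$ has rank at most one.* Since $\gamma=0$, (5) gives $D_{yz}y=0$ for every $z$. As before, the trajectories of $y\circ z$ are straight lines on which $y$ is constant. By analytic continuation along these lines,

$$f(A+y\circ z)=0,\qquad\nabla f(A+y\circ z)\,y=0\qquad(A\in\mathcal Z,\ z\in\mathbb C^3), \tag{6}$$

where $y=y(A)$.

Suppose the differential has rank two at $A_0$. Choose a basis with $y(A_0)=e_3$ and $H=\operatorname{span}(e_1,e_2)$. There is a holomorphic map $\eta\mapsto A(\eta)\in\mathcal Z$ with $A(0)=A_0$ and $y(A(\eta))=(\eta_1,\eta_2,1)$. Put $A_j=\partial A/\partial\eta_j$ at $\eta=0$.

For $z=(z_1,z_2,0)$, let $F(z)=\nabla f(A_0+e_3\circ z)$. This function is entire, and by (6) its third row and column vanish. Differentiating the first identity in (6) with respect to $\eta_j$ gives

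$$\sum_{q=1}^2F_{jq}(z)z_q=-\langle F(z),A_j\rangle,\qquad j=1,2.$$

The derivative $\partial F_{jq}/\partial z_i=T(e_3,e_i,e_j,e_q)$ is symmetric in $i,j,q$. Differentiating with respect to $z_i$ therefore gives

$$F_{ij}+\sum_{q=1}^2 z_q\frac{\partial F_{ij}}{\partial z_q}=-\Big\langle\frac{\partial F}{\partial z_i},A_j\Big\rangle,\qquad i,j=1,2.$$

Let $a_m$ be the sum of the absolute values of all Taylor coefficients of $F$ of degree $m$. Comparing terms of degree $m$ gives

$$(m+1)a_m\le M(m+1)a_{m+1}$$

for a constant $M>0$ that does not depend on $m$. Hence $a_m\ge M^{-m}a_0$, and $a_0>0$ because $F(0)=P(A_0)\neq0$. This is impossible for an entire function.

*Step 4: proof of (b).* At any $A\in\mathcal Z$, choose a basis with $P=e_1e_2^\top+e_2e_1^\top$. Take $y_0=e_3$ and $H=\operatorname{span}(e_1,e_2)$. Abbreviating $e_i$ by $i$, put

$$N_0=T(3,1,1,1),\quad N_1=T(3,1,1,2),\quad N_2=T(3,1,2,2),\quad N_3=T(3,2,2,2).$$

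The directions $e_1\circ e_1$ and $e_2\circ e_2$ are tangent, and (4) gives

$$D_{11}y=-(N_1,N_0,0),\qquad D_{22}y=-(N_3,N_2,0).$$

By Step 3 these vectors are linearly dependent, so $N_0N_3=N_1N_2$. Differentiating $T(y,y,2,2)=0$ along $e_1\circ e_1$ now gives

$$U(1,1,2,2,3,3)=2(N_1N_2+N_0N_3)=4N_1N_2.$$

The line $A+t\,e_1\circ e_2$ is transversal to $\mathcal Z$. Using $T(3,3,\cdot,\cdot)=0$, we find that on this line

$$\nabla f=\begin{pmatrix}O(t)&1+O(t)&N_1t+O(t^2)\\1+O(t)&O(t)&N_2t+O(t^2)\\N_1t+O(t^2)&N_2t+O(t^2)&2N_1N_2t^2+O(t^3)\end{pmatrix}.$$

Its determinant is $2N_1N_2t^2-2N_1N_2t^2+O(t^3)=O(t^3)$. This holds at every point of $\mathcal Z$, which proves (b). ∎

We can now prove Lemma 4.3.

*Proof.* Choose a real $3\times d$ matrix $R$ such that $R\theta$ spans $\mathbb R^3$. If $A$ is a regular zero for $R\theta$, then $R^\top AR$ is a regular zero for $\theta$. So we may assume $d=3$.

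Suppose that $\psi=\psi_\theta$ has no regular zero. Take any irreducible component of its zero set. On a small generic piece $\mathcal Z=\{\rho=0\}$ of it, $\psi=\rho^mg$, where $g$ has no zeros and $\nabla\rho$ has constant nonzero rank.

If $m\ge2$, this rank is one by Lemma A.1. If the rank is one, let $B$ be transversal to $\mathcal Z$ and put $f=\partial_B^{m-1}\psi$. This entire solution vanishes on $\mathcal Z$, and its gradient there is a nonzero multiple of $\nabla\rho$. By Lemma A.4(a), $\mathcal Z$ is an open part of a hyperplane $\{x^\top Ax=\kappa\}$. Then $\psi$ vanishes on the whole hyperplane, which contradicts Lemma A.2.

Hence $m=1$ and the rank is two, on every component. By Lemma A.4(b),

$$\det C_\theta=\det\nabla\psi/\psi^3$$

has no poles, and so it is entire. This also holds if $\psi$ has no zeros. By Lemma A.3, $\det C_\theta$ is a polynomial.

Let $x_0$ be a point of least norm in the support of $\theta$. Put $A=x_0x_0^\top/|x_0|^2-2I$, or $A=-I$ if $x_0=0$. This matrix is negative definite, and $x^\top Ax$ attains its maximum over the support only at $\pm x_0$.

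Given a neighborhood $W$ of $\{\pm x_0\}$, there is $\delta>0$ such that $x^\top Ax\le x_0^\top Ax_0-2\delta$ on the support outside $W$. Also, $\theta^\top A\theta>x_0^\top Ax_0-\delta$ with positive probability. Under the law tilted by $tA$, the complement of $W$ therefore contributes $O(e^{-\delta t})$ to both the mass and the second moments. It follows that $C_\theta(tA)\to x_0x_0^\top$ as $t\to\infty$.

The polynomial $t\mapsto\det C_\theta(tA)$ thus tends to zero, so it vanishes identically. At $t=0$ this gives $\det\mathbb E\theta\theta^\top=0$, although $\theta$ spans $\mathbb R^3$. ∎

### A.4 Proof of Theorem 4.1

The $\theta'_j$ are light-tailed too. Indeed, $|\theta_j'|^2$ is at most the trace of the right side of (3). For $2<p'<p$ we have $(\sum_i|\theta_i|^2)^{p'/2}\le\text{const}+\sum_i|\theta_i|^p$, so $\mathbb E\exp|\theta'_j|^{p'}<\infty$.

*Part (a).* If a vector on either side has dimension at least three, Lemmas 4.3 and 4.2 match it with a vector on the other side. Cancel the two equal transforms. The remaining vectors still satisfy (3), so we can repeat until no such vector is left.

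*Part (b).* All remaining vectors have dimension at most two, and we may discard those equal to zero. We claim that if two of them have different spans $V\neq W$, then their zero sets share no irreducible component.

Let $L_V$ be the space of complex symmetric $B$ with $u^\top Bv=0$ for all $u,v\in V$. The transform of a vector with span $V$ is invariant under translation by $L_V$. Since $L_V$ is connected, so is each component of its zero set invariant. A shared component would thus be invariant under $L_V+L_W=L_{V\cap W}$.

If $V\cap W=\{0\}$, this is the whole space, which is impossible. Otherwise $V\cap W=\mathbb Rv$, and the component is a hyperplane $\{v^\top Av=\kappa\}$. Lemma A.2 then gives $V=W=\mathbb Rv$. This contradiction proves the claim.

Let $\Psi_V$ and $\Psi'_V$ be the products of the transforms with span $V$ on the two sides. Since $\prod_V\Psi_V=\prod_V\Psi'_V$, the claim shows that $\Psi_V$ and $\Psi'_V$ have the same zeros with the same multiplicities. Hence

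$$\nabla\log(\Psi_V/\Psi'_V)=\sum_{i:V_i=V}C_{\theta_i}-\sum_{j:V'_j=V}C_{\theta'_j}$$

is entire. By Lemma A.3, it is a polynomial.

Let $A$ be real and negative definite. Each $C_\theta(tA)$ is positive semidefinite. Moreover, $\langle-A,C_\theta(tA)\rangle=-\frac{d}{dt}\log\psi_\theta(tA)$ is nonincreasing in $t$ by convexity. So $C_\theta(tA)$ is bounded for $t\ge0$.

A polynomial that is bounded on every ray of an open real cone is constant. Ours therefore equals its value at zero, which is $M_V$. Thus $\Psi_V=\Psi'_Ve^{\langle M_V,A\rangle}$, that is, $S_V\overset d=S'_V+M_V$. Taking expectations in (3) gives $\sum_VM_V=0$. ∎

### A.5 Proof of Theorem 4.4

The two models satisfy (3) with $k=l=n$. To construct $\pi$, we use only that $\theta'_1,\dots,\theta'_n$ are independent. Let $m(V)$ and $m'(V)$ count the mechanisms with span $V$. Linear independence gives $m(V)\le\dim V$.

**Matching the spans.** If $\dim V\ge3$, Theorem 4.1(a) matches the mechanisms and their laws. Now let $\dim V\le2$ and $m(V)\ge1$. By Assumption 3.3, $S_V$ is not constant, so Theorem 4.1(b) gives $m'(V)\ge1$.

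When $V$ is a plane, we compute in a basis of $V$ and use

$$\det(N+\theta\theta^\top)=\det N+\theta^\top\operatorname{adj}(N)\theta.$$

By Assumption 3.3, if this vanishes almost surely for a true mechanism $\theta$ spanning $V$ and a fixed symmetric $N$, then $N=0$.

Suppose $m(V)=2$ and $m'(V)=1$, and let $\theta_i,\theta_j$ be the twins. Then $\det(\theta_i\theta_i^\top-M_V+\theta_j\theta_j^\top)=0$ almost surely. Conditioning on $\theta_i$ gives $\theta_i\theta_i^\top=M_V$ almost surely, which contradicts Assumption 3.3.

So $m'(V)\ge m(V)$ for all $V$. Both sides have $n$ mechanisms, and hence $m'=m$.

**Matching the laws.** If $V$ is a plane containing a single mechanism $\theta_i$ with span $V$, then $\det(-M_V+\theta_i\theta_i^\top)=0$ almost surely, so $M_V=0$.

The remaining spans are lines and the planes of twins. Almost surely, each is spanned by the realized values of its own mechanisms, so the sum of these subspaces is direct. Since $M_V$ has range in $V$ and $\sum_VM_V=0$, every $M_V$ is zero. This gives the required $\pi$.

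**The graph.** The set consisting of $i$ and its parents is the set of coordinates in $\{1,\dots,n\}$ that do not vanish on $V_i$. This set for $i$ in $G$ therefore equals the corresponding set for $\pi(i)$ in $G'$. In particular, $\pi(i)\to i$ in $G$ whenever $\pi(i)\ne i$. Each nontrivial cycle of $\pi$ thus runs along a directed cycle of $G$, and $G'$ is obtained by reversing these cycles. This proves (a).

If $G$ is acyclic, then $\pi$ is the identity and there are no twins. The normalization $\theta_{ii}>0$ fixes the signs, and $\theta_i$ determines $(c_i,b_i,\sigma_i)$. This proves (b).

For (c), suppose $\pi$ has a nontrivial cycle $\Gamma$. The absolute product of the coefficients around it in the first model is

$$\Pi=\prod_{i\in\Gamma}\big|\theta_{i,\pi(i)}/\theta_{ii}\big|.$$

Since $\theta'_{\pi(i)}\simeq\theta_i$ and the mechanisms are independent, the corresponding product in the second model has the law of $1/\Pi$. They cannot both be below one almost surely. So $\pi$ is the identity, and we conclude as in (b). ∎

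### A.6 Proof of Theorem 4.5

We use the following fact twice. Suppose functions $f_m$, holomorphic and bounded by one on $\mathcal T$, converge pointwise to a function $f$ with a regular zero $A_0$. By Montel's theorem they converge locally uniformly, together with their derivatives. Hurwitz's theorem, applied on a line through $A_0$ transversal to $\{f=0\}$, gives zeros of $f_m$ that tend to $A_0$. These zeros are regular for large $m$.

**Openness.** Weak convergence of laws implies pointwise convergence of their transforms on $\mathcal T$. The fact above then applies directly.

**Density.** Choose a real basis with $e_1,e_2,e_3\in V$. The laws

$$\nu=(1-\epsilon)\nu_0+\frac\epsilon3(\delta_{e_1}+\delta_{e_2}+\delta_{e_3}),$$

with $0<\epsilon<1$ and $\nu_0$ having a density on $V$, are weakly dense. Let $J=e_1\circ e_2$. Under $\nu_0$, the variable $x^\top Jx=x_1x_2$ has a density, while it vanishes at the three atoms. By the Riemann–Lebesgue lemma, for each $A\in\mathcal T$,

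$$\psi_\nu(A+\mathrm imJ)\longrightarrow\frac\epsilon3\big(e^{A_{11}}+e^{A_{22}}+e^{A_{33}}\big)\qquad(m\to\infty).$$

The limit has a regular zero at $-I+\frac{2\pi\mathrm i}3\operatorname{diag}(0,1,2,0,\dots,0)\in\mathcal T$. Hence $\psi_\nu$ has a regular zero in $\mathcal T$.

The identification statement is Lemma 4.2 with $\Omega=\mathcal T$. ∎

### A.7 Proofs of Propositions 4.6 and 5.1

*Proof of Proposition 4.6.* The joint characteristic function of $N$ observations, at $(t_1,\dots,t_N)$, is

$$\mathbb E\exp\Big(\mathrm iu^\top\mu-\tfrac12\Big\langle\sum_qt_qt_q^\top,\Sigma\Big\rangle\Big),\qquad u=\sum_qt_q.$$

(a) For $N=n+1$ and fixed $u$, the matrix $\sum_qt_qt_q^\top-uu^\top/N$ ranges over all positive semidefinite matrices. Uniqueness of Laplace transforms then determines $\mathbb E[e^{\mathrm iu^\top\mu};\,\Sigma\in E]$ for every bounded Borel set $E$. This determines the law of $(\mu,\Sigma)$.

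(b) Here $\mu=0$. For $N=3$ we obtain the Laplace transform of $R\Sigma R^\top$ for every real $3\times n$ matrix $R$. So the vectors $R\theta_i$ and $R\theta'_j$ satisfy (3). As in Appendix A.4, every coordinate of $\theta'_j$ is light-tailed, and hence so is $\theta_j'$.

Let $\theta_1$ have dimension at least three. Then $R\theta_1$ spans $\mathbb R^3$ for a dense set of $R$. For each such $R$, Theorem 4.1 gives some $j$ with $R\theta_1\simeq R\theta'_j$. Considering the first row of $R$ shows that

$$\prod_j\big(\mathbb E\cos(t^\top\theta_1)-\mathbb E\cos(t^\top\theta'_j)\big)=0$$

for a dense set of $t$. The factors are real-analytic, so one of them vanishes identically. Thus $\theta_1\simeq\theta'_j$ for that $j$. Cancel this pair and repeat, on both sides, as in Appendix A.4. ∎

*Proof of Proposition 5.1.* The set of $n$-tuples of symmetric laws on the ball is compact, and the implied law of $S$ depends continuously on the tuple. By Appendix A.5, only permutations of the true tuple give the true law of $S$. So for every $\epsilon>0$ there is $\delta>0$ with the following property: a tuple whose implied law is within $\delta$ of the true law is within $\epsilon$ of a permutation of the true tuple.

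By the law of large numbers and the condition on $\widehat S_s$, the empirical law of the $\widehat S_s$ is within $\delta/2$ of the true law with probability tending to one. On that event, the minimizer's implied law is within $\delta$ of the true law. ∎
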